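# The 3/2 law of on–off intermittency for nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near an invariant set with zero transverse Lyapunov exponent, a laminar phase is expected to have length $n$ with probability asymptotic to $Cn^{-3/2}$. Heagy, Platt and Hammel derived this law for a linearized scalar recursion. We prove it at a fixed threshold for three classes of nonlinear systems: random maps with a common fixed point in any dimension (the noise may be finitely supported), chaotically driven interval maps, and two-point motions of random diffeomorphisms of compact manifolds. For the last class we also show that the stationary measure off the diagonal is unique and grows logarithmically, and that two orbits synchronize in mean at the exact rate $n^{-1/2}$. All of this follows from one local limit theorem for killed Markov chains which are only asymptotically homogeneous.

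## 1. Introduction and results

### 1.1. Notation and background

Consider a randomly or chaotically driven system with an invariant set, and let $r_n$ be the distance from the orbit to this set at time $n$. If the transverse Lyapunov exponent vanishes, long quiet phases alternate with bursts. This is *on–off intermittency* [PST]. The length of the laminar phase at threshold $r$ is
$$\tau_r=\min\{n\ge1: r_n\ge r\}.$$

Its standard signature is the law $\mathbb P(\tau_r=n)\sim Cn^{-3/2}$ of Heagy, Platt and Hammel [HPH]. Their derivation discards the nonlinear terms, so that $\log r_n$ becomes a random walk. At a fixed threshold this step needs justification. The exit time is decided at distance about $r$, where the nonlinear terms do not become small as $n\to\infty$.

We say that *the 3/2 law holds with variance $\sigma^2$* if there are $r_*,C>0$ with the following property. For every initial condition with $0<r_0<r_*$, and for all but countably many $r\in(r_0,r_*)$, there is a number $W$ such that
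$$\lim_{n\to\infty}n^{3/2}\,\mathbb P(\tau_r=n)=\frac{W}{\sigma\sqrt{2\pi}},\qquad |W-\log(r/r_0)|\le C.\tag{1.1}$$
In particular the limit is positive when $r>e^Cr_0$. Below, $\sigma^2>0$ is always the asymptotic variance of the logarithmic growth of the linearized system.

Constants $c,C$ may change from line to line. We put $a_n=(1+n)^{-3/2}$ and use repeatedly that $\sum_{k\le n}a_ka_{n-k}\le Ca_n$.

### 1.2. Statement of main results

We begin with random driving. Let $\mathbb K$ be $\mathbb R^d$ or $\mathbb R_+^d$. Let $F,F_1,F_2,\dots$ be i.i.d. $C^1$ maps from $\{y\in\mathbb K:|y|\le1\}$ to $\mathbb K$ which fix $0$, with derivatives $A,A_1,A_2,\dots$ at $0$. Assume that for some $\alpha>0$ and some random $R\ge1$ with $\mathbb ER^\alpha<\infty$,
$$|y|/R\le|F(y)|\le R|y|,\qquad \|DF(y)-A\|\le R|y|^\alpha.\tag{1.2}$$
Let $\mathcal S_n$ be the support of the law of $A_n\cdots A_1$. A matrix is *proximal* if it has a single eigenvalue of largest modulus and this eigenvalue is simple. We consider two cases.

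**(I)** $\mathbb K=\mathbb R^d$ with $d\ge2$, and $\mathcal S_1$ is strongly irreducible. Some $\mathcal S_n$ contains two proximal matrices whose dominant eigenvalues have opposite signs.

**(P)** $\mathbb K=\mathbb R^d_+$ with $d\ge1$, and the entries of $A$ lie in $[1/R,R]$. The differences between logarithms of spectral radii of two elements of the same $\mathcal S_n$, $n\ge1$, generate a dense subgroup of $\mathbb R$.

Supports are taken in the invertible matrices in case (I), and in the positive matrices in case (P).

**Theorem 1.1.** *Assume (1.2), either (I) or (P), and that the top Lyapunov exponent of $(A_n)$ is zero. Then the 3/2 law holds for $r_n=|F_n\circ\dots\circ F_1(y)|$. If $|F(y)|$ has no atoms for any $y\ne0$, there are no exceptional thresholds.*

After restricting and rescaling the interval, this covers the critical logistic map $F(y)=eUy(1-y)$ of [HPH], where $U$ is uniform on $[0,1]$.

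For chaotic driving, let $T$ be the shift on $\Sigma=I^{\mathbb N}$, with $I$ finite, and let $\mathbb P$ be a Bernoulli measure of full support. Given a Hölder signal $\mathbf v:\Sigma\to\mathbb R^k$ and a $C^2$ function $\Psi$, consider
$$r_{n+1}=r_n\exp\Psi(\mathbf v(T^n\omega),r_n),\qquad \psi(\omega)=\Psi(\mathbf v(\omega),0).\tag{1.3}$$
The signal may be, for instance, an orbit of the tent map or of the doubling map with a uniformly distributed initial point.

**Theorem 1.2.** *Assume that $\int\psi\,d\mathbb P=0$. Assume also that the differences between Birkhoff sums of $\psi$ of length $n$ at two fixed points of $T^n$, $n\ge1$, generate a dense subgroup of $\mathbb R$. Then the 3/2 law holds for (1.3).*

Finally, let $(F_\omega)_{\omega\in\mathbb R^k}$ be a smooth family of diffeomorphisms of a closed Riemannian manifold $M$. The parameters are drawn independently from a compactly supported law $\mu$. Let $O$ be the open set of points near which $\mu$ dominates a positive multiple of Lebesgue measure.

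The maps act on tangent lines, on tangent vectors, and on the space $M^{(2)}$ of unordered pairs of distinct points. For each action, call $u'$ *regularly reachable from $u$ in $n$ steps* if $(\omega_1,\dots,\omega_n)\mapsto F_{\omega_n}\cdots F_{\omega_1}u$ takes the value $u'$ at a point of $O^n$ where it is a submersion. We use controllability conditions of the kind found in [BCG].

**(R1)** For some $N$, some line $x_*$ is regularly reachable in $N$ steps from every line.

**(R2)** Some vector is regularly reachable from a nonzero vector of $x_*$.

**(R3)** Some pair $z_*$ is regularly reachable from each $z\in M^{(2)}$ in $n$ steps, for all $n\ge n(z)$. The two points of $z_*$ can be brought arbitrarily close using parameters in $\operatorname{supp}\mu$.

Let $Z_n\in M^{(2)}$ be the two-point motion and $r_n$ the distance between its two points.

**Theorem 1.3.** *Assume (R1)–(R3) and that the top Lyapunov exponent is zero. Then the 3/2 law holds. The two-point motion has a stationary Radon measure $m$ on $M^{(2)}$, unique up to a factor, which can be normalized so that*
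$$m(\operatorname{dist}>\varepsilon)\sim\log(1/\varepsilon)\qquad(\varepsilon\to0).$$
*For every initial pair, and every continuous $f$ on $M^{(2)}$ with $f=O(\operatorname{dist}^\beta)$ for some $\beta>0$,*
$$\lim_{n\to\infty}\sqrt n\,\mathbb Ef(Z_n)=\frac1\sigma\sqrt{\frac2\pi}\int f\,dm.\tag{1.4}$$
*In particular $\mathbb Er_n\sim cn^{-1/2}$, with $c>0$ independent of the initial pair.*

Conditions (R1)–(R3) are preserved by convex combinations of laws. The exponent is continuous along such combinations, because the stationary measure on lines is unique. So the theorem applies somewhere between any two such laws whose exponents have opposite signs.

### 1.3. A local limit theorem for killed chains

Let $(X,D)$ be a compact metric space of diameter at most $1$. Let $E$ be a locally compact separable metric space with a proper continuous function $t:E\to[0,\infty)$, called the *level*. We assume that $\{t>0\}$ is identified with $X\times(0,\infty)$ through $z=(x(z),t(z))$. On $\{t=0\}$ we set $x(z)=x_*$, a fixed point of $X$. Put $E_j=\{j\le t<j+1\}$.

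Let $P$ be a sub-Markov kernel on $E$ which preserves bounded continuous functions. Let $(Z_n)$ be its chain and $\zeta$ its lifetime. For $n<\zeta$ write $x_n=x(Z_n)$, $t_n=t(Z_n)$ and $s_n=t_n-t_{n-1}$. For $n\ge\zeta$ we set $(x_n,s_n)=(x_*,0)$, and real functions of $Z_n$ are taken to be $0$.

The *model* is given by a probability kernel from $X$ to $X\times\mathbb R$. It generates a sequence $(\bar x_n,\bar s_n)$, and we put $S_n=\bar s_1+\dots+\bar s_n$.

Fix $N\ge1$ and $\gamma,\kappa\in(0,1]$, and let $\delta(u)=\min(1,|u|)^\gamma$. The distance between two $N$-step paths is
$$\Lambda=D(x_N,x_N')+\kappa\sum_{k=1}^N\big(D(x_k,x_k')+\delta(s_k-s_k')\big).$$
We assume the following for some $\alpha>0$ and $\theta<1$.

**(H1)** $\mathbb E_ze^{\alpha|s_1|}$ and $\mathbb E_xe^{\alpha|\bar s_1|}$ are bounded. For all $z$, $\mathbb P_z(\zeta=1)\le Ce^{-\alpha t(z)}$ and $\mathbb P_z(\zeta<\infty)>0$.

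**(H2)** The path of the chain from $(x,t)$ and the path of the model from $x$ can be coupled so that $\mathbb E\Lambda\le Ce^{-\alpha t}$.

**(H3)** If $|t-t'|\le1$, the paths of the chain from $(x,t)$ and $(x',t')$ can be coupled, together with an event $B$ and measurably in the starting points, so that
$$\mathbb P(B)\le Ce^{-\alpha t},\qquad \mathbb E(\Lambda;B^c)\le\theta D(x,x')+Ce^{-\alpha t}\delta(t-t').$$

Conditions (H2) and (H3) only concern large $t$. They imply that $(\bar x_n)$ has a unique stationary law $\nu$; see Section 2.1.

**(H4)** $\mathbb E_\nu\bar s_1=0$. There are no $\xi\neq0$, $c\in\mathbb C$ and continuous $\varphi$ of modulus one on $\operatorname{supp}\nu$ such that $\varphi(\bar x_1)e^{i\xi\bar s_1}=c\varphi(\bar x_0)$ holds $\mathbb P_\nu$-a.s.

Let $\sigma^2=\lim\mathbb E_\nu S_n^2/n$. Let $\mathcal C$ be the class of continuous $f$ on $E$ with $f=O(e^{-\beta t})$ for some $\beta>0$. By (H1), $P$ preserves $\mathcal C$.

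**Theorem 1.4.** *Assume (H1)–(H4). There are a function $V\ge0$ with $PV=V$ and $V-t$ bounded, and a Radon measure $\rho$ with $\rho P=\rho$, such that for all $z\in E$ and $f\in\mathcal C$,*
$$\lim_{n\to\infty}n^{3/2}P^nf(z)=\frac{V(z)\rho(f)}{\sigma\sqrt{2\pi}},\qquad \lim_{n\to\infty}n^{3/2}\,\mathbb P_z(\zeta=n)=\frac{V(z)}{\sigma\sqrt{2\pi}}.$$

The proof uses the following uniform bound.

**Theorem 1.5.** *Assume (H1)–(H4). For all $z$, $j$ and $n$,*
$$P^n(z,E_j)\le C(1+t(z))(1+j)a_n.$$

### 1.4. Proof strategy and organization of the paper

For exactly additive processes, local theorems of order $n^{-3/2}$ are known. We refer to Vatutin and Wachtel [VW] for random walks, and to Grama, Lauvergnat and Le Page [GLL] for finite Markov chains. Grama, Quint and Xiao treated Birkhoff sums [GQX1] and products of random matrices [GQX2]. In our setting these results concern the linearized system. Scalar chains without translation invariance are studied in [DKW].

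For nonlinear interval maps, intermittency was established qualitatively by Athreya and Schuh [AS], Gharaei and Homburg [GH], and Homburg and Rabodonandrianandraina [HR].

Intermittency of two-point motions was predicted in [YOC, Pi]. Infinite stationary measures were obtained for stochastic differential equations by Baxendale and Stroock [BS, Ba], and for certain affine systems by Homburg and Kalle [HK]. Goverse, Homburg and Lamb [GHL] proved two-sided logarithmic bounds for these measures for circle endomorphisms. They asked for an extension to higher dimensions and for finer statistical information. Theorem 1.3 provides both for diffeomorphisms. It does not address their questions on critical points and on discrete noise. Near-critical limits for linear systems are obtained in [CLR].

Our proof has three steps.

1. We prove Theorem 1.5 for the model by cutting the path into three parts, as in Denisov and Wachtel [DW]. The last part is treated as a Hölder target function, as in [GQX2]. A quadratic bootstrap transfers the bound to the chain.
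2. This bound and (H3) show that $P^nf$ is equicontinuous relative to its own size. The ordinary local limit theorem then implies that $n^{3/2}P^nf(z)$ oscillates slowly in $n$.
3. We find the asymptotics of $\sum_{k\ge n}P^kf(z)$ and conclude by a Tauberian argument.

No dual chain is needed. Sections 2 and 3 contain the first step, Section 4 the second, and Section 5 the third. Section 6 proves Theorems 1.1–1.3. Conditions (H1)–(H4) are in force in Sections 2–5.

## 2. Estimates for the model

### 2.1. Spectral gap theory

Let $t=t'\to\infty$ in (H2) and (H3). We find that the model paths from $x$ and $x'$ are at Kantorovich distance at most $\theta D(x,x')$ for the metric $\Lambda$. Optimal couplings can be chosen measurably [Vi, Corollary 5.22].

We concatenate such couplings in blocks of $N$ steps. Let $\Lambda_i$ be the distance between the $i$-th blocks, and $\Lambda_0$ the $D$-distance between the starting points. Let $\mathcal F_i$ be generated by the first $i$ coupled blocks. At the ends of blocks, each process has its Markov property with respect to $(\mathcal F_i)$.

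For two copies of the model, $\mathbb E\Lambda_i\le\theta^iD(x,x')$. Hence
$$\mathbb ED(\bar x_n,\bar x_n')\le C\theta^{n/N}D(x,x'),\qquad \mathbb E\sum_{k\ge1}\delta(\bar s_k-\bar s_k')\le CD(x,x').\tag{2.1}$$
For the chain coupled with the model, the triangle inequality gives, on $\{\zeta>iN\}$,
$$\mathbb E(\Lambda_{i+1}\mid\mathcal F_i)\le\theta\Lambda_i+Ce^{-\alpha t_{iN}}.\tag{2.2}$$

Let $\mathcal B$ be the space of $\frac12$-Hölder functions on $(X,D)$, and put $\Pi_u\varphi(x)=\mathbb E_xe^{u\bar s_1}\varphi(\bar x_1)$. By (2.1), (H1) and Cauchy–Schwarz, $\Pi_u$ is an analytic family of operators on $\mathcal B$ for small $|\operatorname{Re}u|$. The Hölder seminorm satisfies
$$[\Pi_{i\xi}^n\varphi]\le C\theta^{n/2N}[\varphi]+C_\xi\|\varphi\|_\infty.$$

The standard spectral method therefore applies [HH]. Condition (H4) excludes eigenvalues of modulus one for $\xi\ne0$. It also forces $\sigma>0$, since otherwise $\bar s_1$ is a coboundary. We obtain the following facts.

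**(M1)** Near $u=0$, the operator $\Pi_u$ has a simple leading eigenvalue $\lambda(u)=1+\sigma^2u^2/2+O(u^3)$, with eigenfunction close to $1$. For $\xi$ in a bounded set,
$$\|\Pi_{i\xi}^n\varphi\|_\infty\le Ce^{-cn\xi^2}\big(|\nu(\varphi)|+|\xi|\,\|\varphi\|_{\mathcal B}\big)+Ce^{-cn}\|\varphi\|_{\mathcal B}.$$

**(M2)** For some $\varphi_0\in\mathcal B$, the process $S_n+\varphi_0(\bar x_n)$ is a martingale. We have $\mathbb E_x\max_{k\le n}S_k^2\le Cn$ and $\mathbb E_xS_n^2=n\sigma^2+O(\sqrt n)$. The invariance principle holds uniformly in $x$.

**(M3)** Let $g_n$ be the centered normal density with variance $n\sigma^2$. For $\phi\in C_c(X\times\mathbb R)$, uniformly in $x$ and $a\in\mathbb R$,
$$\mathbb E_x\phi(\bar x_n,S_n-a)=g_n(a)\iint\phi\,d\nu\,dt+o(n^{-1/2}).$$
In particular $\mathbb P_x(S_n\in[a,a+1])\le Cn^{-1/2}$.

### 2.2. Conditioned bounds

Put $\bar\tau_t=\min\{n\ge1:t+S_n<0\}$.

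**Lemma 2.1.** *For $t,j\ge0$, $n\ge1$ and $x\in X$,*
$$\mathbb P_x(\bar\tau_t>n)\le C\frac{1+t}{\sqrt n},\qquad \mathbb P_x\big(\bar\tau_t>n,\ t+S_n\in[j,j+1]\big)\le C(1+t)(1+j)a_n.$$

*Proof.* Take $u>0$ small. Then $\lambda(-u)>1$, and we may choose an eigenfunction with $1/2\le\varphi\le1$. Put
$$w=e^{-ut}\varphi(x),\qquad h=t+\varphi_0(x)+b-w.$$
One step of the free walk lowers the mean of $h$ by $(\lambda(-u)-1)w$. On $\{t<0\}$ we have $h^-\le\varepsilon_be^{-2ut}$, where $\varepsilon_b\to0$ as $b\to\infty$. So killing raises the mean by at most $C\varepsilon_be^{-2ut}$.

For large $b$, therefore, $h$ is superharmonic for the killed walk and $h\ge t$ on $\{t\ge0\}$. This gives $\mathbb E_x(t+S_n;\bar\tau_t>n)\le C(1+t)$. Let $p_n=\mathbb P_x(\bar\tau_t>n)$. Splitting at height $\varepsilon\sqrt n$ and using (M3), we get
$$p_n\le\frac{C(1+t)}{\varepsilon\sqrt n}+C(\varepsilon+n^{-1/2})p_{\lfloor n/2\rfloor}.$$
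With $\varepsilon$ small and fixed, induction proves the first bound.

Next we claim that, for $j\ge1$,
$$b_m(j):=\mathbb P_\nu\Big(S_m-\min_{0\le k\le m}S_k\le j\Big)\le Cj/\sqrt m.\tag{2.3}$$
We count near-records, in the manner of [AGP]. By the first bound, from any point of an interval of length $2j$ the walk falls below the interval within $Cj^2$ steps with probability at least $1/2$. So it makes at most $Cj^2$ expected visits to the interval before falling below it.

Suppose the running minimum lies in $[-(i+1)j,-ij]$ and the walk is within $j$ of it. Then the walk is making such a visit to $[-(i+1)j,-(i-1)j]$. By stationarity, $b_m(j)$ is non-increasing in $m$. Hence
$$m\,b_m(j)\le Cj^2\sum_{i\ge0}\mathbb P_\nu\Big(\min_{k\le m}S_k\le-ij\Big)\le Cj^2+Cj\sqrt m.$$
This proves (2.3) for $j\le\sqrt m$. The other case is trivial.

Choose a $1$-Lipschitz function $\chi$ with $\mathbf 1_{(-\infty,j+1]}\le\chi\le\mathbf 1_{(-\infty,j+2]}$, and set
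$$\Phi_\xi(x)=\mathbb E_x\,e^{i\xi S_m}\chi\Big(S_m-\min_{0\le k\le m}S_k\Big).$$
By (2.1), $\|\Phi_\xi\|_{\mathcal B}\le C$ for bounded $\xi$. By (2.3), $|\nu(\Phi_\xi)|\le C(1+j)/\sqrt m$.

On the event $\{\bar\tau_t>2m,\ t+S_{2m}\in[j,j+1]\}$, the factor $\chi$ computed from the last $m$ steps equals $1$. Majorize $\mathbf 1_{[0,1]}$ by a nonnegative integrable function whose Fourier transform is supported in a compact interval $[-\xi_0,\xi_0]$. By Fourier inversion and (M1), the event has probability at most
$$C\int_{-\xi_0}^{\xi_0}\|\Pi_{i\xi}^m\Phi_\xi\|_\infty\,d\xi\le C(1+j)/m,$$
uniformly in $t$. Take $m=\lfloor n/3\rfloor$, and apply the Markov property and the first bound at time $n-2m$. ∎

## 3. Uniform bounds for the killed chain

### 3.1. The chain above a high level

Let $\vartheta_L$ be the first time at which the chain is dead or has level less than $L$. For $t=t(z)\ge L$, put
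$$Q_n(z,j)=\mathbb P_z\big(\vartheta_L>n,\ t_n-L\in[j,j+1)\big).$$

**Proposition 3.1.** *There are $L_0$ and $C$ such that, for all $L\ge L_0$,*
$$Q_n(z,j)\le C(1+t-L)(1+j)a_n.$$

*Proof.* After conditioning on fewer than $N$ initial steps, it suffices to prove
$$Q_{mN}(z,j)\le A(1+t-L)(1+j)a_m.\tag{3.1}$$
We use induction on $m$. The case $m=0$ holds when $A\ge1$.

Couple the chain with the model started from $x(z)$. If $\sum_{i\le m}\Lambda_i<\kappa$, then $|t_k-t-S_k|\le1$ for $k\le mN$, as long as the chain is alive. By Lemma 2.1, this case contributes at most $A_0(1+t-L)(1+j)a_m$, with $A_0\ge1$ independent of $L$.

In the opposite case $1\le\kappa^{-1/2}\sum_{i\le m}\Lambda_i^{1/2}$. For a constant $b\ge1$, put
$$e_i=\mathbb E\big(\Lambda_i^{1/2}(b+t_{iN}-L);\ \vartheta_L>iN\big).$$
By the Markov property and the induction hypothesis, this case contributes at most
$$CA(1+j)\sum_{i=1}^me_ia_{m-i}.$$

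Let $C_1$ bound the $L^2$ norm of the change of level in one block. Fix $b$ such that $\theta_1:=\sqrt\theta\,(1+2C_1/b)<1$. By (2.2) and conditional Cauchy–Schwarz, for $i<m$,
$$\begin{aligned}e_{i+1}&\le\theta_1e_i+C\,\mathbb E\big(e^{-\alpha t_{iN}/2}(b+t_{iN}-L);\ \vartheta_L>iN\big)\\&\le\theta_1e_i+CAe^{-\alpha L/2}(1+t-L)a_i.\end{aligned}$$
Since $e_0=0$, we get $e_i\le CAe^{-\alpha L/2}(1+t-L)a_i$ for $i\le m$. Altogether,
$$Q_{mN}(z,j)\le(A_0+CA^2e^{-\alpha L/2})(1+t-L)(1+j)a_m.$$
Taking $A=2A_0$ and $L_0$ large closes the induction. ∎

### 3.2. Proof of Theorem 1.5

Let $K=\{t\le L_0\}$. For $n\ge1$, let $R_n(z,\cdot)$ be the law of $Z_n$ restricted to the event that $Z_k\notin K$ for $0<k<n$. Use (H1) for the first and last steps, and Proposition 3.1 in between. This gives
$$R_n(z,E_j)\le C(1+t(z))(1+j)a_n.\tag{3.2}$$

Let $K_n^{(k)}$ be the kernel on $K$ describing a $k$-th return to $K$ at time $n$. It is the $k$-fold convolution of the sequence $\mathbf 1_KR_n\mathbf 1_K$. We use the operator norm on bounded functions.

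The functions $\mathbb P_z(\zeta\le n)$ are continuous in $z$ and increase in $n$ to a positive limit. So one of them is bounded below on the compact set $K$. Hence $\|K^{(k)}_n\|\le Cq^k$ for some $q<1$.

We now use Brandenburg's argument [Br]. Put
$$A_k=\sum_n\|K_n^{(k)}\|,\qquad B_k=\sup_n\|K_n^{(k)}\|/a_n.$$
Then $B_1<\infty$ and $B_{k+l}\le CB_kB_l$, so $\beta=\lim B_k^{1/k}$ exists and is finite. In a convolution at time $n$, one of the two indices is at least $n/2$. Therefore $B_{2k}\le CA_kB_k$. Also
$$A_k\le\sum_n(Cq^k)^{1/4}(B_ka_n)^{3/4}\le Cq^{k/4}B_k^{3/4}.$$
It follows that $\beta^2\le q^{1/4}\beta^{7/4}$, so $\beta\le q$ and $\sum_kB_k<\infty$.

Thus $U_n=\mathbf 1_KP^n\mathbf 1_K$ satisfies $\|U_n\|\le Ca_n$. Decomposing at the first and last visits to $K$ during $[1,n-1]$ gives
$$P^n=R_n+\sum_{i,k\ge1,\ i+k\le n}R_iU_{n-i-k}R_k.$$
The theorem follows from (3.2). ∎

### 3.3. Consequences

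Let $G=\sum_{n\ge0}P^n$. Stopping at the first visit to $E_j$ gives $\sup_zG(z,E_j)\le C(1+j)^2$. In the same way, by Proposition 3.1, the chain makes at most $C(1+j)^2$ expected visits to $\{t-L\in[j,j+1)\}$ before $\vartheta_L$. Summing over the position before the last step, we obtain for $t(z)\ge L\ge L_0$ and $u\ge0$,
$$\mathbb P_z(\vartheta_L=\zeta<\infty)\le Ce^{-\alpha L},\qquad \mathbb P_z(\vartheta_L<\zeta,\ t_{\vartheta_L}<L-u)\le Ce^{-\alpha u}.\tag{3.3}$$

Let $U=t+\varphi_0(x)$. By (H1), (H2), (M2) and Cauchy–Schwarz, $|PU-U|\le Ce^{-\alpha t/2}$. Hence
$$V=U+G(PU-U)=\lim_nP^nU$$
satisfies $PV=V$, and $V-t$ is bounded. In particular $\mathbb E_z(t_n;\zeta>n)\le C(1+t)$, where $t=t(z)$. Splitting at level $\sqrt n$ and using Theorem 1.5, we get
$$\mathbb P_z(\zeta>n)\le C(1+t)/\sqrt n.\tag{3.4}$$
So $\zeta<\infty$ almost surely, and $V(z)=\lim\mathbb E_z(t_n;\zeta>n)\ge0$.

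The increments of the martingale $V(Z_n)$ have bounded conditional variance, and they vanish after $\zeta$. Summing (3.4) gives
$$\mathbb E_z(t_n^2;\zeta>n)\le C(1+t)^2+C(1+t)\sqrt n.\tag{3.5}$$

**Lemma 3.2.** *Fix $\varepsilon>0$, and couple the chain from $(x,t)$ with the model from $x$. With probability $1-o(1)$, uniformly in $(x,t)$, we have*
$$k<\zeta,\qquad D(x_k,\bar x_k)+|t_k-t-S_k|\le1/n$$
*for every $k\le n$ such that $t+S_i\ge\varepsilon\sqrt n$ for all $i<k$.*

*Proof.* Consider the first $n$ blocks, stopping before the first one that starts below level $\varepsilon\sqrt n/2$. By (2.2) and (H1), both the expected sum of their $\Lambda_i$ and the probability of death during them are $O(ne^{-\alpha\varepsilon\sqrt n/2})$.

So, with probability $1-o(1)$, there is no death and the sum is at most $n^{-2}$. On this event, induction on the blocks shows that we do not stop early while the model stays above $\varepsilon\sqrt n$. ∎

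**Proposition 3.3.** *For every $z$, $\ \sqrt n\,\mathbb P_z(\zeta>n)\to\sqrt{2/\pi}\,V(z)/\sigma$.*

*Proof.* Let $\Theta(a)=\sqrt{2/\pi}\int_0^ae^{-u^2/2}du$. We first claim that
$$\mathbb P_{z'}(\zeta>n)=\Theta\big(t(z')/(\sigma\sqrt n)\big)+o(1),\tag{3.6}$$
uniformly for $t(z')/\sqrt n$ in compact subsets of $(0,\infty)$.

The lower bound follows from Lemma 3.2 and (M2). For the upper bound, up to an error $o(1)$ there are two possibilities. Either the model stays above $\varepsilon\sqrt n$ until time $(1-\varepsilon)n$, or the chain falls below $\varepsilon\sqrt n+1$ by then and survives $\varepsilon n$ more steps. The latter has probability $O(\sqrt\varepsilon)$ by (3.4). Letting $\varepsilon\to0$ proves (3.6).

Now put $l=\lfloor\varepsilon n\rfloor$ and write $\mathbb P_z(\zeta>n+l)=\mathbb E_z\mathbb P_{Z_l}(\zeta>n)$. By (3.4) and (3.5), for large $n$,
$$\mathbb E_z\big(1+t_l;\ \zeta>l,\ t_l\notin[\varepsilon\sqrt n,\varepsilon^{1/4}\sqrt n]\big)\le C_z\varepsilon^{1/4}.$$
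Use (3.4) outside this interval and (3.6) inside it. We get
$$\sqrt n\,\mathbb P_z(\zeta>n+l)=\sigma^{-1}\sqrt{2/\pi}\;\mathbb E_z(t_l;\zeta>l)+O_z(\varepsilon^{1/4})+o(1).$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## 4. Regularity bounds

Fix $f\in\mathcal C$. By Theorem 1.5,
$$P^m|f|\le C(1+t)a_m.\tag{4.1}$$

### 4.1. Equicontinuity

**Proposition 4.1.** *For every $\varepsilon>0$ there are $\eta,t_*>0$ such that, for all $m\ge0$,*
$$|P^mf(x,t)-P^mf(x',t')|\le\varepsilon\,t\,a_m$$
*whenever $t\ge t_*$ and $D(x,x')+|t-t'|\le\eta$.*

*Proof.* Replacing $f$ by $P^kf$ with $k<N$, we may work with $\hat P=P^N$. In this proof time is counted in blocks. We will choose $L$ large, then $k_0$ and $t_*>L$ large, then $\eta_1<1/2$ small, and finally $\eta$ small with $\delta(\eta)\le\eta_1$.

Couple the two chains by (H3) until the first index $J$ at which one of the following happens:

- (a) in block $J$ the event $B$ occurs or one of the chains dies, or $t_J\le2$;
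- (b) $\Lambda_0+\dots+\Lambda_J\ge\kappa\eta_1$;
- (c) $t_J<L$.

If several happen, we record the first one listed. After $J$ the chains run independently. For $i<J$, and also for $i=J$ in case (c), we have
$$D(x_i,x_i')\le\eta_1,\qquad\delta(t_i-t_i')\le2\eta_1.\tag{4.2}$$
In particular (H3) applies before $J$.

The difference to be estimated is the expectation of $\hat P^{m-i}f(Z_i)-\hat P^{m-i}f(Z_i')$ at $i=\min(J,m)$. On $\{J>m\}$ we have $t_m\ge L$. So by Theorem 1.5 this event contributes at most $Ce^{-cL}ta_m$.

*Case (a).* On $\{i<J\}$, the conditional probability of (a) in block $i+1$ is at most $Ce^{-\alpha t_i}$. By (4.1) and Cauchy–Schwarz, the contribution is at most
$$C\sum_{i<m}a_{m-i-1}\,\mathbb E\big((1+t_i)e^{-\alpha t_i/2};\ i<J\big)\le Ce^{-\alpha L/4}ta_m.$$

*Case (b).* Let $\Omega_i$ be the event that $i\le J$ and (a) does not occur at $i$. With $b$ as in Proposition 3.1, put
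$$e_i=\mathbb E\big(\Lambda_i^{1/2}(b+t_i+t_i');\ \Omega_i\big).$$
The contribution of (b) is at most $\mathbb E(|f(Z_m)|+|f(Z_m')|;\ J\le m,\text{ (b)})$. On this event,
$$1\le(\kappa\eta_1)^{-1/2}\sum_{i\le m}\Lambda_i^{1/2}\mathbf 1_{\Omega_i}.$$
By the Markov property and (4.1), the contribution is therefore at most $C\eta_1^{-1/2}\sum_{i\le m}e_ia_{m-i}$.

We have $\Omega_{i+1}\subset\{i<J\}\subset\Omega_i$. So (H3), (4.2), Cauchy–Schwarz and Theorem 1.5 give
$$e_{i+1}\le\theta_1e_i+C\eta_1^{1/2}e^{-\alpha L/4}ta_i,\qquad e_0\le C\eta^{1/2}t.$$
The factor $\eta_1^{1/2}$ cancels. Case (b) thus contributes at most
$$C\big(e^{-\alpha L/4}+(\eta/\eta_1)^{1/2}\big)ta_m,$$
with $C$ independent of $L$ and $\eta_1$.

*Case (c).* Both chains are now in the compact set $X\times[1,L+1]$. By Theorem 1.5, $\mathbb P(J=i,\text{ (c)})\le C_Lta_i$.

The indices $i\le m/2$ contribute at most $C_La_m$, because their probabilities sum to at most $1$. The indices $m/2<i\le m-k_0$ contribute at most $C_Lk_0^{-1/2}ta_m$. For the remaining indices we use (4.2) and the uniform continuity of $f,\hat Pf,\dots,\hat P^{k_0}f$ on $X\times[1,L+1]$. They contribute at most $C_Lk_0\,\epsilon(\eta_1)\,ta_m$, where $\epsilon(\eta_1)\to0$ as $\eta_1\to0$.

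Choosing the parameters in the stated order completes the proof. ∎

### 4.2. Regularity on the diffusive scale

**Proposition 4.2.** *For every $\varepsilon\in(0,1)$,*
$$\lim_{\eta\to0}\limsup_{n\to\infty}\ \sup\ n\,|P^{n'}f(z')-P^nf(z)|=0,$$
*where the supremum is over*
$$\varepsilon\le t(z)/\sqrt n\le1/\varepsilon,\qquad |t(z')-t(z)|\le\eta\sqrt n,\qquad n\le n'\le(1+\eta)n.$$

*Proof.* Fix $\upsilon\in(0,1/2)$. Put $m=n-\lfloor\upsilon n\rfloor$ and $u_n=nP^mf$. Let $\bar u_n(t)=\int u_n(x,t)\,\nu(dx)$. When evaluated along the model, both functions are taken to be $0$ for $t\le0$.

By (4.1), $|u_n|\le C(1+t)/\sqrt n$. By Proposition 4.1, the functions $u_n$ are uniformly bounded and equicontinuous on the regions $\varepsilon/8\le t/\sqrt n\le3/\varepsilon$.

We claim that, uniformly for $\varepsilon/2\le t/\sqrt n\le2/\varepsilon$ and $\lfloor\upsilon n\rfloor\le k\le2\upsilon n$,
$$|P^ku_n(x,t)-(g_k*\bar u_n)(t)|\le C_\varepsilon\sqrt\upsilon+o(1).\tag{4.3}$$

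By (M2), $\max_{i\le k}|S_i|\le\varepsilon\sqrt n/4$ outside an event of probability at most $C_\varepsilon\upsilon$. By (3.5) and (M2), the variables $u_n(Z_k)$ and $u_n(\bar x_k,t+S_k)$ have $L^2$ norms at most $C_\varepsilon$. Lemma 3.2 and equicontinuity show that their means differ by at most $C_\varepsilon\sqrt\upsilon+o(1)$.

With an error of the same size in both terms of (4.3), we may multiply $u_n$ by a piecewise linear cutoff. We take it equal to $1$ within $\varepsilon\sqrt n/4$ of $t$, and to $0$ beyond $\varepsilon\sqrt n/3$.

A partition of unity in the level writes the product as a sum of $O(\sqrt n)$ translates of functions from a fixed compact subset of $C_0(X\times(-1,1))$. The estimate (M3) is uniform on such a set, by its last assertion. Each piece therefore has error $o(n^{-1/2})$. Since $g_k$ varies by $O(1/k)$ over unit distances, summing proves (4.3).

For small $\eta$, apply (4.3) at $z$ with $k=n-m$, and at $z'$ with $k=n'-m$. The two Gaussian averages differ by at most $C_\varepsilon\eta/\upsilon$. Let $n\to\infty$, then $\eta\to0$, then $\upsilon\to0$. ∎

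## 5. Proof of Theorem 1.4

### 5.1. The invariant measure

**Lemma 5.1.** *For $f\in\mathcal C$, the limit $\rho(f)=\lim_{t(z)\to\infty}Gf(z)$ exists.*

*Proof.* The function $G|f|$ is bounded. Fix $u>0$. We first show that the oscillation of $Gf$ on $X\times[L-u,L]$ tends to $0$ as $L\to\infty$. Split the sum $\sum_nP^nf(z)$ into three ranges.

- The terms $n\ge L^2/\varepsilon^2$ contribute $O(\varepsilon)$, by (4.1).
- For the terms $n\le\varepsilon^2L^2$, the chain reaches $\{t\le L/2\}$ in this time with probability $O(\varepsilon^2)+o(1)$, by Lemma 3.2 and (M2). Above that level $|f|\le Ce^{-cL}$. So these terms contribute $O(\varepsilon^2)+o(1)$.
- Each remaining term has oscillation $o(1/n)$ on the strip, by Proposition 4.2. These oscillations sum to $o(1)$.

Now let $t(z)\ge L$ and stop at $\vartheta_L$. By Section 3.3, the visits before $\vartheta_L$ contribute $O(e^{-cL})$ to $Gf(z)$. By (3.3), the stopped chain lies in $X\times[L-u,L]$ with probability $1-O(e^{-\alpha u}+e^{-\alpha L})$. So the oscillation of $Gf$ on $\{t\ge L\}$ is $O(e^{-\alpha u})+o(1)$. Since $u$ is arbitrary, the limit exists. ∎

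The functional $\rho$ is positive, and $G(z,E_j)\le C(1+j)^2$. Hence $\rho$ is integration against a Radon measure. The identity $GPf=Gf-f$ gives $\rho P=\rho$.

### 5.2. The Tauberian step

Fix $z$ and put $b_n=P^nf(z)$. The chain lies in a given compact set with probability $O(a_n)$. So Lemma 5.1 and Proposition 3.3 give
$$\sum_{k\ge n}b_k=P^nGf(z)=\big(c_0+o(1)\big)n^{-1/2},\qquad c_0=\sqrt{2/\pi}\,V(z)\rho(f)/\sigma.\tag{5.1}$$

For $n\le n'\le(1+\eta)n$ and $l=\lfloor n/2\rfloor$, write
$$b_{n'}-b_n=\mathbb E_z\big(P^{n'-l}f-P^{n-l}f\big)(Z_l).$$
By (4.1), (3.4) and (3.5), the levels $t_l\notin[\varepsilon\sqrt n,\sqrt n/\varepsilon]$ contribute at most $C_z\varepsilon a_n$ for large $n$. The other levels have total probability $O_z(n^{-1/2})$, and Proposition 4.2 applies there. Hence
$$\lim_{\eta\to0}\limsup_{n\to\infty}\max_{n\le n'\le(1+\eta)n}n^{3/2}|b_{n'}-b_n|=0.$$

By (5.1), the average of $n^{3/2}b_k$ over $n\le k<(1+\eta)n$ tends to $c_0(1-(1+\eta)^{-1/2})/\eta$. Letting $\eta\to0$ gives $n^{3/2}b_n\to c_0/2$.

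Finally take $f=1-P1\in\mathcal C$. Then $Gf=1$ and $P^nf(z)=\mathbb P_z(\zeta=n+1)$. This proves the second limit. ∎

### 5.3. Sharp thresholds

Killing at a sharp threshold need not preserve continuous functions. The next result deals with this. Let $(\ell_n)$ be a process with values in $[-\infty,\infty)$ and with $\ell_0$ deterministic. Put $T_L=\min\{n\ge1:\ell_n\le L\}$.

**Proposition 5.2.** *Suppose that for each $\eta\in(0,1/4]$ one can realize, jointly with $(\ell_n)$, a chain satisfying (H1)–(H4) such that*
$$|t_n-\ell_n|\le\eta\quad\text{for }n<\zeta,\qquad \ell_\zeta\le2.$$
*Its initial state may be random. Then, for all but countably many $L\in(3,\ell_0)$,*
$$\lim_{n\to\infty}n^{3/2}\,\mathbb P(T_L=n)=\frac{W}{\sigma\sqrt{2\pi}},\qquad|W-(\ell_0-L)|\le C.$$
*Here $\sigma$ and $C$ depend only on the kernel used for $\eta=1/4$.*

*Proof.* Let $\chi$ be a continuous function of the level, with values in $[0,1]$ and equal to $1$ at high levels. Then $P_\chi g=P(\chi g)$ again satisfies (H1)–(H4). Indeed, the extra killing has probability $O(e^{-\alpha t})$ per block.

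For $L,L'>3$ put
$$q_n(L,L')=n^{3/2}\,\mathbb P\Big(\min_{1\le k<n}\ell_k>L,\ \ell_n\le L'\Big).$$
Let $\chi$ rise from $0$ to $1$ on $[L+\eta,L+2\eta]$, and let $\chi'$ do so on $[L'-2\eta,L'-\eta]$. Then
$$q_n(L+3\eta,L'-3\eta)\le n^{3/2}\,\mathbb E\,P_\chi^{n-1}(1-P\chi')(Z_0)\le q_n(L,L').$$
The middle term converges, by Theorems 1.4 and 1.5. So $q_n(L,L')$ is bounded in $n$. Moreover, for all small $\eta$,
$$\limsup_n q_n(L,L)-\liminf_n q_n(L,L)\le\liminf_n\big(q_n(L-\eta,L+\eta)-q_n(L+\eta,L-\eta)\big).$$

The difference on the right counts outcomes in which $\min_{1\le k<n}\ell_k$ or $\ell_n$ lies within $\eta$ of $L$. Take finitely many distinct $L$ in an interval $(L_1,L_2)$ with $L_1>3$, and let $\eta$ be small. Each outcome is then counted at most twice. So the left sides sum to at most $2\sup_nq_n(L_1,L_2)$. Hence $q_n(L,L)=n^{3/2}\mathbb P(T_L=n)$ converges for all but countably many $L$.

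Whenever it converges, $\sqrt n\,\mathbb P(T_L>n)\to\sqrt{2/\pi}\,W/\sigma$. Take $\eta=1/4$. This tail lies between the survival probabilities of two kernels $P_\chi$, where $\chi$ rises from $0$ to $1$ within $[L-1,L+1]$.

Let $\zeta_\chi$ be the lifetime for such a kernel, realized on the original chain. By optional stopping, its harmonic function is
$$V_\chi(z)=V(z)-\mathbb E_zV(Z_{\zeta_\chi}).$$
We have $\zeta_\chi\le\vartheta_{L-1}$, and the extra killing occurs below level $L+1$. So (3.3) gives $\mathbb E_zV(Z_{\zeta_\chi})=L+O(1)$; for $L\le L_0+1$ this is trivial. Proposition 3.3 now gives the bound on $W$. ∎

## 6. Proofs of Theorems 1.1–1.3

In each case we fix a small $\bar r$ and put $\ell_n=\log(\bar r/r_n)$, with $\ell_n=-\infty$ once the orbit is undefined. For the 3/2 law we kill the chain on arrival at level $t$ with probability $1-\chi(t)$, where $\chi$ rises from $0$ to $1$ on $[0,1]$. Proposition 5.2 then gives (1.1) with $r_*=e^{-3}\bar r$. It remains to check (H1)–(H4). The truncated metrics used below are a device from [HMS].

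### 6.1. Proof of Theorem 1.1

Let $X$ be the set of unit vectors of $\mathbb K$, with $D(x,x')=\min(1,|x-x'|/d_0)^\gamma$. The state is $(y/|y|,\log(\bar r/|y|))$. The model step is $(Ax/|Ax|,-\log|Ax|)$.

*Contraction of the model.* We construct a coupling with
$$\mathbb ED(\bar x_N,\bar x_N')\le\theta'D(x,x'),\qquad\theta'<1,\tag{6.1}$$
which uses the same noise for both paths whenever $D(x,x')<1$.

In case (P), take $d_0=2$. After one step the Hilbert distance is at most $CR^2|x-x'|$. Each later step multiplies it by at most an i.i.d. Birkhoff coefficient smaller than $1$. This gives (6.1) for small $\gamma$ and large $N$.

In case (I), let $\angle$ denote the sine of the angle between two lines. For small $\gamma$ and common noise, [BL, Chapter V, Proposition 2.3] gives
$$\mathbb E\angle(\bar x_k,\bar x_k')^\gamma\le Cq^k|x-x'|^\gamma,\qquad q<1.$$
One step multiplies distances on the sphere by at most $2R^2$. So the angle between the two vectors can first become obtuse at step $k+1$ only if $2R_{k+1}^2\angle(\bar x_k,\bar x_k')\ge1$. By Markov's inequality, it ever becomes obtuse with probability at most $C|x-x'|^\gamma$. Thus, for $|x-x'|<d_0$,
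$$\mathbb ED(\bar x_N,\bar x_N')\le C(q^N+d_0^\gamma)D(x,x').$$
Fix $d_0$ small. Then (6.1) holds for close pairs and all large $N$.

For the other pairs, let $g_\pm\in\mathcal S_n$ be the proximal matrices in (I). Denote their dominant eigenvectors by $v_\pm$ and their complementary invariant hyperplanes by $H_\pm$. The stationary measure on projective space charges no hyperplane [BL]. So there are words $h,h'$ with $hx,hx'\notin H_-$ and $h'v_-\notin H_+$.

For large $a,b$, the word $g_+^bh'g_-^ah$ sends both directions close to $\pm v_+$. Replacing $(a,b)$ by $(a+1,b-1)$ reverses the sign and keeps the length. Hence two words of equal length bring $x$ and $x'$ arbitrarily close.

By compactness, finitely many $h$ suffice. Appending a common word of bounded length, we may take the length to be any large $N$. Independent noises then give $|\bar x_N-\bar x_N'|<d_0/2$ with probability bounded below, again by compactness. This proves (6.1).

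In both cases the sum in $\Lambda$ has mean at most $CD(x,x')$. So for small $\kappa$ we get $\mathbb E\Lambda\le\theta''D(x,x')$ with $\theta''<1$.

*The nonlinear terms.* Let $r=\bar re^{-t}$. By (1.2), the function $(x,t)\mapsto F(rx)/r-Ax$ and its first derivatives are $O(Rr^\alpha)$.

Let $B$ be the event that some $R_k$ used in the block exceeds $e^{\epsilon t}$. Then $\mathbb P(B)\le Ce^{-\epsilon\alpha t}$. Take $\epsilon$ small. Outside $B$, the $N$-step path as a function of $(x,t)$ is within $O(e^{-ct})$ of the model path in $C^1$.

This gives (H2), with a smaller $\alpha$. With common noise, it adds at most
$$Ce^{-c\gamma t}\big(D(x,x')+\delta(t-t')\big)$$
to the model value of $\Lambda$. With different noises we have $D(x,x')=1$, and the same bound holds. This proves (H3).

*The remaining conditions.* The model is centered because the exponent vanishes. Suppose that $\varphi$, $\xi$, $c$ violate (H4). By continuity the relation holds at every point of $\operatorname{supp}\nu$ and for every matrix in $\mathcal S_1$.

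In case (P), the Perron direction of any $g\in\mathcal S_n$ belongs to $\operatorname{supp}\nu$. So the spectral radius $\varrho(g)$ satisfies $\varrho(g)^{-i\xi}=c^n$. This contradicts (P).

In case (I), $\nu$ is symmetric by uniqueness. So $\varphi(x)\varphi(-x)$ solves the same relation on projective space, with $2\xi$ and $c^2$. This is impossible, since the projective transfer operators have spectral radius less than $1$ at all nonzero frequencies ([BQ]; see [GQX2, Lemma 2.2]).

By the central limit theorem, there is $n_1$ such that $\mathbb P_x(S_{n_1}\le-2)$ is bounded below. For small $\bar r$, the nonlinear level therefore drops by $1$ in $n_1$ steps with positive probability, from every state. So death is possible from every state. The rest of (H1) follows from (1.2).

Finally, if $|F(y)|$ has no atoms, sharp killing preserves continuous functions. Theorem 1.4 then applies directly to every threshold. ∎

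### 6.2. Proof of Theorem 1.2

Here the level at time $n$ depends on all future symbols. Related approximations by finitely many symbols appear in [HR, GQX2]. We keep the dependence exactly, by recording the level as a function of the symbols not yet revealed. This is a version of Dolgopyat's standard pairs.

Write
$$\ell_{n+1}=\ell_n-\psi(T^n\omega)+b(T^n\omega,\ell_n),\qquad b(\omega,t)=\psi(\omega)-\Psi(\mathbf v(\omega),\bar re^{-t}).$$
Choose $\varrho<1$ such that $\mathbf v$ is Lipschitz for the metric $\varrho^{\,k}$, where $k$ is the first index of disagreement. Let $[\cdot]_1$ be the corresponding Lipschitz seminorm, and $[\cdot]_2$ the one for $\varrho^{\,k/2}$.

For $t\ge-1$, the functions $b$, $\partial_tb$ and $\partial_t^2b$ are $O(\bar re^{-t})$. So are the seminorms $[b(\cdot,t)]_1$ and $[\partial_tb(\cdot,t)]_1$.

Fix $p\ge1$. At time $n$, reveal $\omega_0,\dots,\omega_{n+p-1}$. Record the word $w_n=\omega_n\cdots\omega_{n+p-1}$ and the function $\Gamma_n$ on $\Sigma$ for which $\ell_n=\Gamma_n(T^{n+p}\omega)$. If the next symbol is $i$, then
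$$\Gamma_{n+1}(v)=\Gamma_n(iv)-\psi(w_niv)+b\big(w_niv,\Gamma_n(iv)\big).$$
This defines a Markov chain, and
$$[\Gamma_{n+1}]_1\le\varrho(1+C\bar r)[\Gamma_n]_1+C\varrho^p.$$
For small $\bar r$, a bound $[\Gamma_n]_1\le C'\varrho^p$ is therefore preserved, with $C'$ independent of $p$.

Fix $v_*\in\Sigma$, and put $t_n=\Gamma_n(v_*)$ and $x_n=(w_n,\Gamma_n-t_n)$. Then $|t_n-\ell_n|\le C'\varrho^p\le\eta$ for large $p$. The space
$$X=I^p\times\{g:\ g(v_*)=0,\ [g]_1\le C'\varrho^p\}$$
is compact for the metric $\mathbf 1_{w\ne w'}+[g-g']_2$. We normalize this metric to obtain $D$. The model is obtained by deleting $b$.

Couple two paths by using the same symbols. Their words agree after $p$ steps. While the words agree, the model contracts $[g-g']_2$ by the factor $\sqrt\varrho$, and the increments differ by at most $[g-g']_2$.

In the norm $\|\cdot\|_\infty+[\cdot]_2$, the term $b$ is $O(e^{-t})$ and is Lipschitz in $\Gamma$ with constant $O(e^{-t})$. Hence (H2) and (H3) hold with $\gamma=1$, large $N$ and small $\kappa$.

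The sum $S_n$ differs from $-\sum_{k<n}\psi\circ T^k$ by a bounded amount, so the model is centered. A periodic symbol sequence produces a periodic orbit of the model in $\operatorname{supp}\nu$. Its increments sum to minus the periodic sum of $\psi$. So the density assumption gives (H4).

By the central limit theorem and bounded distortion, there is a word on whose cylinder the corresponding Birkhoff sum of $\psi$ exceeds $2$. For small $\bar r$, independent of $p$, repeating this word kills the chain from any state. The increments are bounded, so (H1) holds. ∎

### 6.3. Proof of Theorem 1.3

*The hypotheses.* A pair at distance $r<\bar r$ is described by $r$ and by the tangent line $x$ at the midpoint of the geodesic joining its points. So we take for $X$ the projective tangent bundle, and put $t=\max(0,\log(\bar r/r))$.

For small $r\ge0$, the $N$-step path is a smooth function of $(\omega_1,\dots,\omega_N,x,r)$. Its value at $r=0$ is the model, namely the derivative cocycle. The increments are bounded, and common noise gives (H2).

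Use (R1), the implicit function theorem and compactness. We can cover $X$ by finitely many open sets on which, for small $r$, there is a smooth family of embeddings $\iota_{x,r}$ of a fixed ball into $O^N$ with the following property. The noise $\iota_{x,r}(u)$ leads to an endpoint $x_N$ which depends only on $u$, and these endpoints cover a neighborhood of $x_*$ submersively.

Fix a smooth probability density $\phi$ with compact support in the ball. For a small uniform $p>0$ we have $p\,(\iota_{x,r})_*\phi\le\mu^{\otimes N}$.

Let $x,x'$ be close, and put $\Delta=\operatorname{dist}(x,x')+|r-r'|$. With probability $p$, use the noises $\iota_{x,r}(u)$ and $\iota_{x',r'}(u)$, with the same $u$ of law $\phi$. Then $x_N=x_N'$ and the paths differ by $O(\Delta)$. The two remaining measures differ by $O(\Delta)$ in total variation, and we couple them maximally.

For $D=\min(1,\operatorname{dist}/d_0)^\gamma$ this gives
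$$\mathbb ED(x_N,x_N')\le(1-p)(C_2\Delta/d_0)^\gamma+C_2\Delta,$$
with $C_2$ independent of $\gamma$ and $d_0$. Choose $\gamma$ such that $(1-p)C_2^\gamma\le1-p/2$, and then choose $d_0$ small. Since $|r-r'|\le Ce^{-t}|t-t'|$, we get for $D(x,x')<1$,
$$\mathbb ED(x_N,x_N')\le(1-p/4)D(x,x')+Ce^{-\gamma t}\delta(t-t').$$

If $D(x,x')=1$, both laws of $x_N$ dominate a fixed multiple of volume near $x_*$. So the endpoints can be made equal with probability bounded below.

In both cases the sum in $\Lambda$ has mean $O\big(D(x,x')+e^{-\gamma t}\delta(t-t')\big)$. Taking $\kappa$ small proves (H3).

The model is centered because $\nu$ is unique and the exponent vanishes. We have $x_*\in\operatorname{supp}\nu$. By (R2), for some $n$ the support of $(\bar x_n,S_n)$ started from $x_*$ contains an open set. This excludes the relation in (H4).

Take $\bar r$ so small that $t(z_*)=0$. Then (R3) makes death possible from every state. The 3/2 law follows.

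*Proof of (1.4).* Now let $P$ be the kernel on $M^{(2)}$ without killing. We use Nummelin's splitting [Nu]. By (R3), for some $n_0\ge N$,
$$P^{n_0}(z,\cdot)\ge2h(z)m_0.$$
Here $h\ge0$ is continuous with compact support and $h(z_*)>0$, and $m_0$ is the normalized volume on a small ball around $z_*$.

Put $P'=P^{n_0}-h\otimes m_0$. The preceding verification applies to compositions of $n_0$ maps, and (R3) makes death possible from every state. So $P'$ satisfies (H1)–(H4), with variance $\sigma'^2=n_0\sigma^2$. From now on $V$ and $\zeta$ refer to $P'$.

We have $P'\ge P^{n_0}/2$, and by (R3) a given high level can be reached from all pairs close enough to $z_*$. Hence $v:=m_0(V)>0$.

By Theorem 1.4, the probability distribution $p_k=\mathbb P_{m_0}(\zeta=k)$ satisfies
$$p_k\sim\frac{v}{\sigma'\sqrt{2\pi}}\,k^{-3/2}.$$
We apply Doney's renewal theorem [Do, Theorem B]. It states that if an aperiodic law has a regularly varying tail $\bar p_k$ of index $-1/2$, and $kp_k=O(\bar p_k)$, then its renewal sequence satisfies $u_k\sim1/(\pi k\bar p_k)$. Here this gives
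$$u_k\sim\frac{\sigma'}{v\sqrt{2\pi k}}.$$

For $f\in\mathcal C$, decomposing at the first and last regenerations gives
$$P^{n_0k}f(z)=P'^kf(z)+\sum_{i+j+l=k}\mathbb P_z(\zeta=i)\,u_j\,m_0(P'^lf).$$
The first and last factors in the sum are $O(a_i)$ and $O(a_l)$, locally uniformly in $z$. So the right side is $(m'(f)+o(1))u_k$, where $m'=\sum_{l\ge0}m_0P'^l$.

Conditioning on fewer than $n_0$ initial steps, we obtain (1.4) with
$$m=\sigma'^2m'/(2v).$$
Applying (1.4) to $Pf$ shows that $mP=m$. The chain $P^{n_0}$ regenerates almost surely from every state, so it is Harris recurrent. Its invariant $\sigma$-finite measure is therefore unique up to a factor [Nu].

*Growth of $m$.* By Theorem 1.5 and (3.4), for $L\ge1$,
$$m'(t\le L)\le C\sum_l\min\big(L^2a_l,(1+l)^{-1/2}\big)\le CL.\tag{6.2}$$

Let $\phi\ge0$ be smooth with compact support in $[0,\infty)$. Define $g$ by $g(0)=0$ and $g'(u)=\int_u^\infty\phi$, and put $\Phi=L^2g(V/L)$. Fix $k\ge1$. The function $\Phi$ is bounded, and $\Phi-P'^k\Phi$ has compact support. Telescoping and using $P'V=V$ gives
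$$m'(\Phi-P'^k\Phi)=\sum_{i<k}m_0(P'^i\Phi)=kLv\int\phi+O_k(1).$$

Let $\Gamma_k(z)$ be the variance of $V$ after $k$ steps of the chain $P'$ from $z$. The martingale $V$ has bounded increments along this chain. So Taylor's formula gives, for large $L$,
$$\Phi-P'^k\Phi=\tfrac12\phi(t/L)\,\Gamma_k+O_k(1/L)\mathbf 1_{\{t\le CL\}}.$$
The function $\Gamma_k$ is bounded. By (H2), (M2) and the boundedness of $V-t$, it equals $k\sigma'^2+O(\sqrt k)$ outside a compact set.

Integrate against $m'$, use (6.2), and divide by $kL$. Letting $L\to\infty$ and then $k\to\infty$, we find
$$\frac1L\int\phi(t/L)\,dm\to\int\phi.$$
Approximating $\mathbf 1_{[0,1]}$ from above and below gives $m(t\le L)\sim L$. This is the stated normalization. ∎
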